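\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title{The Noether inequality for varieties canonically fibered by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective $n$-fold of general type, $n\geq 3$, whose canonical image has dimension at least $n-1$. We prove the Noether inequality
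\[\Vol(X)\geq \frac{3(n+1)}{n^2}p_g(X)-\frac{3(n^2+1)}{n^2}\]
and show that it is optimal whenever $3$ divides $n$. For $n=4$ we prove the stronger inequality
\[\Vol(X)\geq \frac{97}{93}p_g(X)-\frac{151}{31},\]
which is also optimal. In both cases equality holds for infinitely many values of $p_g$.
\end{abstract}

\maketitle

\section{Introduction}

The geography of varieties of general type asks how their birational invariants constrain each other. One of its oldest problems is to find the best lower bound for the canonical volume $\Vol(X)$ in terms of the geometric genus $p_g(X)$. For surfaces the answer is Noether's inequality $\Vol\geq 2p_g-4$. For $3$-folds it is $\Vol\geq\frac43p_g-\frac{10}3$. Kobayashi \cite{Kob} found examples on this line, J.~A.~Chen, M.~Chen and Jiang \cite{CCJ} proved the inequality outside finitely many families, and M.~Chen, Hu and Jiang \cite{CHJ} completed the proof.

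The problem in higher dimensions is posed in \cite[Question~1.7]{CCJ}. A linear bound exists in each dimension $n$ by \cite[Corollary~5.1]{CJ}, but its slope must decay doubly exponentially with $n$ by \cite[Theorem~4.1]{ETW}. The expected answer depends strongly on the \emph{canonical dimension} $d(X)$, that is, the dimension of the image of the canonical map. For $d(X)=n$, Kobayashi \cite{Kob} proved the optimal inequality
\begin{equation}\label{eq:kob}
\Vol(X)\geq 2p_g(X)-2n.
\end{equation}
The next case, $d(X)=n-1$, contains the extremal $3$-folds and was singled out by J.~A.~Chen and Lai \cite[\S6]{CL}. As far as we know, its optimal inequality has not been determined for any $n\geq4$. In this paper we determine it for $n=4$ and for every $n$ divisible by $3$.

\subsection{The Noether inequality for $n$-folds}\

Let $s_n$ be the supremum of all $s$ such that $\Vol(X)-sp_g(X)$ is bounded below on $n$-folds of general type with $d(X)\geq n-1$. Thus $s_3=\frac43$. The examples of Chen and Lai \cite[Example~A]{CL} give $s_n\leq\frac{n+1}n$. In the other direction, Chen, Jiang and Li \cite[Theorem~5.1]{CJL} proved $s_n\geq \frac{8}{3(n-1)}$. Chen, Esser and Wang \cite{CEW} showed that the smallest volume with $d(X)=n-1$ is $\frac{6}{2n+(n\bmod 3)}$, and their proof shows that this number is also a lower bound for $s_n$.

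\begin{thm}\label{thm:n}
Let $X$ be a smooth projective $n$-fold of general type with $n\geq3$ and $d(X)\geq n-1$. Then
\[\Vol(X)\geq \frac{3}{n^2}\big((n+1)p_g(X)-n^2-1\big).\]
If $3$ divides $n$, then equality holds for infinitely many values of $p_g$. For every $n\geq 3$,
\[\frac{3(n+1)}{n^2}\leq s_n\leq\frac{3n}{(n-1)^2}.\]
\end{thm}

The bound improves with the genus of the canonical fibration.

\begin{thm}\label{thm:g}
Let $X$ be a smooth projective $n$-fold of general type with $n\geq 3$ and $d(X)=n-1$. Let $g$ be the genus of a general fiber of the Stein factorization of the canonical map. Then
\[\Vol(X)\geq \frac{2g-1}{n^2}\big((n+1)p_g(X)-n^2-1\big).\]
If $2g-1$ divides $n$, then equality holds for infinitely many values of $p_g$.
\end{thm}

Both inequalities follow from Theorem~\ref{thm:general}, which covers every canonical dimension between $1$ and $n-1$.

\subsection{The Noether inequality for $4$-folds}\

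For $n=4$ the earlier results give $\frac89\leq s_4\leq\frac54$, and Theorem~\ref{thm:n} gives $s_4\geq\frac{15}{16}$. The exact value is $\frac{97}{93}$.

\begin{thm}\label{thm:4}
Let $X$ be a smooth projective $4$-fold of general type with $d(X)\geq3$. Then
\[\Vol(X)\geq \frac{97}{93}p_g(X)-\frac{151}{31}.\]
For every integer $r\geq3$, equality is attained by a $4$-fold with $p_g=93r-3$ and $\Vol=97r-8$.
\end{thm}

We do not determine $s_n$ when $n\geq5$ is prime to $3$.

\subsection{Methods and the outline}\

Write $|K_X|=|M|+Z$ on a resolution, and let $d=d(X)$. The divisor $K_X+Z_{\red}+dM$ is bounded above by $(d+1)K_X$. Apart from one easy case, and after a small perturbation, it becomes nef on a relatively minimal model over the canonical image. Its volume can then be estimated by weak positivity, a tool which was brought to the Noether problem for $3$-folds in \cite{CCJ}.

A $4$-fold of small slope is fibered over a curve by $3$-folds with a net of canonical divisors. We show that such a $3$-fold has volume $1$ or at least $\frac43$, using the model of a pencil constructed in \cite{CHJ}. In the first case it is birational to a hypersurface of degree $12$ in $\bP(1,1,1,2,6)$, again by \cite{CHJ}. Harder--Narasimhan filtrations, used in the manner of Xiao \cite{Xiao}, reduce the problem to an estimate for the singularities of these hypersurfaces. That estimate is a $3$-dimensional counterpart of \cite[Theorem~3.2]{CCZ} and of Koll\'ar's appendix to \cite{CCJ}.

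After the preliminaries in \S\ref{sec:pre}, we prove the general inequality in \S\ref{sec:model}. The $3$-dimensional results are in \S\ref{sec:gap} and \S\ref{sec:sing}, and they are applied to $4$-folds in \S\ref{sec:4}. The examples are constructed in \S\ref{sec:ex}, and the main theorems are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

The ground field is $\bC$, and the terminology is that of \cite{KM}. For a smooth projective variety $W$ of general type, $L_W$ denotes the pullback of the canonical divisor of the canonical model of $W$, which exists by \cite{BCHM}. It is a semiample and big $\bQ$-divisor on any sufficiently high birational model, and $\Vol(W)=L_W^{\dim W}$.

\subsection{The canonical map}

\begin{setting}\label{set}
Let $X$ be a smooth projective $n$-fold of general type with $1\leq d=d(X)\leq n-1$. Take a smooth birational model $W$ dominating the canonical model such that
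\[|K_W|=|M|+Z,\]
where $|M|$ is free and the fixed part $Z$ has simple normal crossing support. Let $\psi\colon W\to\Sigma$ be the Stein factorization of the morphism defined by $|M|$. Write $M=\psi^*H$, where $H$ is ample and free. Put
\[\delta=H^d\geq p_g(X)-d.\]
Let $\gamma$ be the genus of the smooth curve cut out on $\Sigma$ by $d-1$ general members of $|H|$. For a general fiber $G$ of $\psi$, put
\[V=\vol(K_G+Z_{\red}|_G).\]
Note that $Z|_G\in|K_G|$. If $G$ is a curve of genus $g$, then $V\geq2g-1$, with equality if and only if $Z|_G$ is supported at one point.
\end{setting}

\subsection{Weak positivity and extension}\

We use the following case of the weak positivity theorem of Viehweg, Campana and Lu.

\begin{thm}[{see \cite[Theorem~1.1]{Fujino}}]\label{thm:wp}
Let $(S,\Delta)$ be a projective log canonical pair and let $\rho\colon S\to B$ be a surjective morphism onto a smooth curve. If $m>0$ and $m(K_S+\Delta)$ is Cartier, then $\rho_*\OO_S(m(K_{S/B}+\Delta))$ is nef.
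\end{thm}

The next lemma is a version of \cite[Corollary~2.3]{CCJ} in arbitrary dimension.

\begin{lem}\label{lem:res}
Let $W$ be a smooth projective variety of general type dominating its canonical model. Let $S\subset W$ be a smooth nef prime divisor such that $K_W-aS$ is pseudo-effective, where $a>0$. Then $L_W|_S-\frac a{a+1}L_S$ is pseudo-effective.
\end{lem}

\begin{proof}
As $S$ is nef, every big $\bQ$-divisor is $\bQ$-linearly equivalent to the sum of an ample $\bQ$-divisor and an effective one not containing $S$. For $K_W+S$, this is the hypothesis of Kawamata's extension theorem \cite[Theorem~A]{Kaw}. So $H^0(W,m(K_W+S))\to H^0(S,mK_S)$ is surjective for $m\geq2$.

For a rational number $0<a'<a$, the divisor $\frac1{a'}K_W-S$ is big. Hence, for sufficiently divisible $m$, the restriction of $|m(1+\frac1{a'})K_W|$ to $S$ contains $|mK_S|$ plus a fixed divisor. Compare the movable parts and let $a'\to a$.
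\end{proof}

\subsection{Vector bundles on curves}\

For a vector bundle $\EE$ on a smooth projective curve, $\mu_{\max}(\EE)$ and $\mu_{\min}(\EE)$ are the extreme slopes of its Harder--Narasimhan filtration. Recall that $\mu_{\min}$ is additive under tensor products. Let $H$ be the tautological class on $\bP(\EE)$ and $F$ a fiber. Then $H-tF$ is ample if and only if $t<\mu_{\min}(\EE)$, and it is pseudo-effective if and only if $t\leq\mu_{\max}(\EE)$.

\subsection{Log discrepancies on double covers}\

We write $A(v)$ for the log discrepancy of a divisorial valuation $v$, extended homogeneously to multiples of $v$.

Let $f\in\bC[t_1,\dots,t_r]$ be reduced and let $U=\{z^2=f\}$. By the ramification formula,
\[A_U(v)=A_{\mathbb A^r}(v)-\tfrac12v(f).\]
For weights $w=(w_1,\dots,w_r)$, put $|w|=\sum w_i$. Let $w(f)$ be the least weight of a monomial of $f$, and let $f_w$ be the part of $f$ of that weight. If $U$ has canonical singularities over the origin, then
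\begin{equation}\label{eq:klt}
w(f)<2|w|\quad\text{for all positive integral weights }w.
\end{equation}

\begin{lem}\label{lem:tool}
Let $v$ be a divisorial valuation centered on $U$ and put $w_i=v(t_i)$. Suppose that $f_w$ has multiplicity at most $2$ at each point of $(\bC^*)^r$. Then, for every monomial $\mathbf m$ occurring in $f$,
\[A_U(v)\geq|w|-\tfrac12w(\mathbf m).\]
\end{lem}

\begin{proof}
Put $\theta_i=t_i\partial/\partial t_i$ and $\varepsilon=A_{\mathbb A^r}(v)-|w|\geq0$. For a nonzero polynomial $\phi$, the form
\[\frac{\theta_i\phi}{\phi}\bigwedge_j\frac{dt_j}{t_j}=\pm\frac{d\phi}\phi\wedge\bigwedge_{j\neq i}\frac{dt_j}{t_j}\]
has at most simple poles on every model. This means that $v(\theta_i\phi)\geq v(\phi)-\varepsilon$.

By assumption, the polynomials $\theta^\alpha f_w$ with $|\alpha|\leq2$ have no common zero on the torus. So $1=\sum c_\alpha\theta^\alpha f_w$ for Laurent polynomials $c_\alpha$, which may be taken homogeneous of weight $-w(f)$. It follows that $v(\theta^\alpha f_w)=w(f)$ for some $\alpha$, and then $v(\theta^\alpha f)=w(f)$. Therefore $v(f)\leq w(f)+2\varepsilon$, which gives $A_U(v)\geq |w|-\frac12w(f)$.
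\end{proof}

\section{A relatively minimal model over the canonical image}\label{sec:model}

Keep the notation in Setting~\ref{set}, and fix a rational number $0<\theta<1$. The pair $(W,\theta Z_{\red})$ is klt and of log general type. By \cite{BCHM}, it has a $\bQ$-factorial minimal model $\psi'\colon(W',\Delta)\to\Sigma$ over $\Sigma$. Put $M'=\psi'^*H$.

The proof of the next lemma is Fujita's argument \cite{Fujita} for bounding the fibers of an extremal contraction.

\begin{lem}\label{lem:nef}
Put $c=d$ if $\delta\geq2$, and $c=d+1$ if $\delta=1$. Then $P=K_{W'}+\Delta+cM'$ is nef.
\end{lem}

\begin{proof}
Otherwise there is a contraction $\varphi$ of a $P$-negative extremal ray. As $P$ is nef over $\Sigma$, the divisor $M'$ is $\varphi$-ample. For an integer $s\leq c$, the divisor $-sM'-(K_{W'}+\Delta)$ is $\varphi$-ample. So $R^i\varphi_*\OO(-sM')=0$ for $i>0$.

Let $j\geq1$ be the largest dimension of a fiber of $\varphi$, and let $\Phi$ be a $j$-dimensional component of a fiber. Then $\Phi$ is finite over $\Sigma$, so $j\leq d$. Since $R^{j+1}\varphi_*$ vanishes on coherent sheaves, $H^j(\Phi,-sM')=0$. By duality, a resolution $\widetilde\Phi$ of $\Phi$ satisfies
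\begin{equation}\label{eq:van}
H^0(\widetilde\Phi,K_{\widetilde\Phi}+sM')=0\quad\text{for }s\leq c.
\end{equation}

Cut $\widetilde\Phi$ down to a smooth curve $\Gamma$ by $j-1$ general members of $|M'|$. By the Kawamata--Viehweg vanishing theorem, the group in \eqref{eq:van} with $s=c$ surjects onto $H^0(\Gamma,K_\Gamma+(c-j+1)M')$. By Riemann--Roch, this forces $c=j$ and $(M'\cdot\Gamma)=1$. Then $j=c=d$, so $\Phi$ dominates $\Sigma$ and $\delta\leq(M'^d\cdot\Phi)=1$. This contradicts the choice of $c$.
\end{proof}

\begin{thm}\label{thm:general}
Keep the notation in Setting~\ref{set} and put $k=n-d$. Then
\[\Vol(X)\geq\frac{V}{(d+1)^{k+1}}\big((n+1)\delta+k(2\gamma-2)\big).\]
\end{thm}

\begin{proof}
Let $G'$ be a general fiber of $\psi'$ and put
\[V_\theta=(P^k\cdot G')=\vol(K_G+\theta Z_{\red}|_G).\]
It suffices to prove the inequality with $V_\theta$ in place of $V$, and then to let $\theta\to1$.

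The divisor $(c+1)K_W-(K_W+\theta Z_{\red}+cM)\sim cZ-\theta Z_{\red}$ is effective. Also $P\sim_\bQ(c+1)M'+D$, where $D$ is the pushforward of $Z+\theta Z_{\red}$. Since $P$ and $M'$ are nef,
\begin{equation}\label{eq:cut}
(c+1)^n\Vol(X)\geq P^n\geq(c+1)^j(P^{n-j}\cdot M'^j)\quad\text{for }0\leq j\leq d.
\end{equation}

If $\delta=1$, then $\gamma=0$, and \eqref{eq:cut} with $j=d$ gives $\Vol(X)\geq V_\theta/(d+2)^k$. This suffices, because $(d+1-k)(d+2)^k\leq(d+1)^{k+1}$ by the inequality of arithmetic and geometric means.

Suppose that $\delta\geq2$, so that $c=d$. Let $S$ be the intersection of $d-1$ general members of $|M'|$. The pair $(S,\Delta|_S)$ is klt and is fibered over a curve $B$ of genus $\gamma$, with $M'|_S\equiv\delta G'$. The divisor $Q=K_{S/B}+\Delta|_S$ is nef and big over $B$, hence semiample over $B$. So $Q$ is nef by Theorem~\ref{thm:wp}. By adjunction,
\[P|_S\equiv Q+(\delta+2\gamma-2)G'.\]
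Since $D|_S$ is effective and $D|_{G'}\equiv Q|_{G'}$, we get
\begin{align*}
(P|_S)^{k+1}&=(d+1)\delta V_\theta+((P|_S)^k\cdot D|_S)\\
&=(d+1)\delta V_\theta+(Q^k\cdot D|_S)+k(\delta+2\gamma-2)V_\theta\\
&\geq\big((n+1)\delta+k(2\gamma-2)\big)V_\theta.
\end{align*}
Now apply \eqref{eq:cut} with $j=d-1$.
\end{proof}

\section{Birational geometry of $3$-folds with a canonical net}\label{sec:gap}

We need two results of Chen, Hu and Jiang.

\begin{thm}[{\cite[Proposition~3.1 and Theorem~1.5]{CHJ}}]\label{thm:chj}
Let $F$ be a minimal $3$-fold of general type.
\begin{enumerate}
\item Given a pencil on $F$, there is a birational morphism $\pi\colon F'\to F$ from a projective $\bQ$-factorial terminal $3$-fold on which the pencil induces a fibration, such that $\pi^*(K_F+\pi_*T)-K_{F'}-T$ is effective and $\pi$-exceptional for a general fiber $T$.
\item If $p_g(F)\geq3$ and $K_F^3=1$, then the canonical model of $F$ is a hypersurface $z^2=f(x_0,x_1,x_2,y)$ of degree $12$ in $\bP(1,1,1,2,6)$, whose coordinate ring is the canonical ring of $F$.
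\end{enumerate}
\end{thm}

\begin{prop}\label{prop:gap}
Let $F$ be a minimal $3$-fold of general type. Suppose that a net in $|K_F|$ defines a dominant map to $\bP^2$ with irreducible general fiber. Let $T$ be a smooth model of a general member of the movable part of the net. Then either $\Vol(F)=1$, or
\[\Vol(F)\geq\tfrac43\quad\text{and}\quad\Vol(T)\geq5.\]
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:chj}(1) to the pencil of lines through a general point of $\bP^2$. Let $T,T'$ be two general fibers on $F'$. They lie in the smooth locus of $F'$. Let $Z_F$ be the fixed part of the net, and write
\[D=\pi_*T'+Z_F\in|K_F|,\qquad K_{F'}=\pi^*K_F+E.\]
On $T$, consider the effective divisors
\[N=\pi^*D|_T,\qquad K=N+E|_T.\]
Here $N$ is a nef $\bQ$-divisor and $K\in|K_T|$. By Theorem~\ref{thm:chj}(1),
\begin{equation}\label{eq:2N}
2N=K+R\quad\text{with}\quad R\geq\pi^*Z_F|_T\geq0.
\end{equation}
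Let $K_0$ be the pullback of the canonical divisor of the minimal model of $T$. Then
\begin{equation}\label{eq:NK}
\Vol(F)\geq N^2\geq\tfrac12(N\cdot K_0),\qquad \Vol(T)=K_0^2=(K\cdot K_0).
\end{equation}

Let $C\subset T$ be the strict transform of the fiber over the chosen point of $\bP^2$. It has coefficient $1$ in $N$. It lies in the exceptional locus of $\pi$, because $T\cap T'=\emptyset$. This locus is the support of $E$, as $F$ is $\bQ$-factorial and terminal. Hence $K\geq2C$, and $K_0^2\geq2(K_0\cdot C)$.

The image $C_0$ of $C$ on the minimal model moves, so $(K_0\cdot C)\geq1$ and $C_0^2\geq0$. If $(K_0\cdot C)=1$, then $C_0^2$ is odd and $K_0^2\geq2$, which contradicts the Hodge index theorem. If $(K_0\cdot C)\geq3$, we are done by \eqref{eq:NK}. So assume that $(K_0\cdot C)=2$.

\medskip
\textbf{Case 1.} Some component $\Gamma\neq C$ of $N$ has $(K_0\cdot\Gamma)\geq1$.

Then $K\geq2C+\Gamma$, so $\Vol(T)\geq5$. By \eqref{eq:NK}, it remains to show that the coefficient $\nu$ of $\Gamma$ in $N$ is at least $\frac23$.

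If $\pi(\Gamma)$ is a curve, then $F$ is smooth at its generic point, so $\nu$ is a positive integer. If $\pi(\Gamma)$ is a point, we argue as in \cite[Lemma~5.3]{CHJ}. Put $e=(K_T\cdot\Gamma)\geq(K_0\cdot\Gamma)\geq1$, and let $r$ be the coefficient of $\Gamma$ in $R$. Since $(N\cdot\Gamma)=0$, we have $r\Gamma^2\leq(R\cdot\Gamma)=-e$. Adjunction gives $-\Gamma^2\leq e+2$, so $r\geq\frac e{e+2}\geq\frac13$. By \eqref{eq:2N}, $2\nu\geq1+r\geq\frac43$.

\medskip
\textbf{Case 2.} There is no such component.

Then $(N\cdot K_0)=2$, $N^2\geq1$ and $K_0^2\geq4$. By the Hodge index theorem, $2N\equiv K_0$ and $N^2=1$. So $R=0$ and $\pi^*Z_F|_T=0$ by \eqref{eq:2N}.

On a general very ample surface in $F$, the nef and big divisor $\pi_*T+Z_F$ therefore splits into two effective divisors with intersection number zero. The Hodge index theorem forces $Z_F=0$ (cf.\ \cite[Lemma~3.5]{CHJ}). Hence $K_F^3=N^2=1$.
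\end{proof}

\section{Singularities of hypersurfaces of degree $12$ in $\bP(1,1,1,2,6)$}\label{sec:sing}

\begin{setting}\label{set:12}
Let $F=\{z^2=f(x_0,x_1,x_2,y)\}\subset\bP(1,1,1,2,6)$ be a hypersurface of degree $12$ with canonical singularities. In particular, $f$ is reduced. Assume that $f$ has degree exactly $5$ in $y$, with leading coefficient the quadratic form $q(x_0,x_1,x_2)$.

Let $O\in F$ be the point $x_0=x_1=x_2=0$. Near $O$, we compute valuations and log discrepancies on the cover $\{y=1\}$ of degree $2$, which is \'etale in codimension one.

We say that $f$ is \emph{special along $x_0$} if
\[f=x_0h(x_1,x_2)+x_0^2\,g(x_0,x_1,x_2,y).\]
In this case $h$ is a nonzero form of degree $11$, and $y^5$ occurs in $g$.
\end{setting}

\subsection{A general canonical section}

\begin{lem}\label{lem:T}
Keep the notation in Setting~\ref{set:12}. Fix $x_0$, choose the linear forms $x_2$ and $x_1$ generally, and put $T=\{x_2=0\}\subset F$. Then $T$ has Du Val singularities, $\omega_T=\OO_T(2)$, and every divisorial valuation $v$ on $T$ satisfies the following:
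\begin{enumerate}
\item $v(x_1)\leq A_T(v)$;
\item if $f$ is not special along $x_0$, then $v(x_0x_1)\leq10A_T(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
We again write $f$ for the restriction of $f$ to $x_2=0$. Away from $O$, Bertini's theorem shows that $T$ is Du Val and that (1) holds. At $O$, the cover of $T$ is a singularity of type $A$, since $q|_{x_2=0}\neq0$. The covering involution preserves $dx_0\wedge dx_1/z$, so $T$ is Du Val at $O$ as well.

Both inequalities say that a certain pair is log canonical. So we may assume that the center of $v$ is a closed point. Put $\lambda=A_T(v)$.

\medskip
\textbf{Case 1.} The center is $O$.

Put $w=(a,b)=(v(x_0),v(x_1))$. As $x_1$ is general, $x_0^2$ occurs in $f(x_0,x_1,1)$. Thus $f_w$ has degree at most $2$ in $x_0$, and Lemma~\ref{lem:tool} applies. The monomial $x_0^2$ gives $b\leq\lambda$, which is (1).

If $f$ is not special, then it contains $x_1^i$ with $i\leq12$, or $x_0x_1^i$ with $i\leq9$. The first gives $a\leq\lambda+5b$, and the second gives $a\leq2\lambda+7b$. In both cases $a+b\leq10\lambda$.

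\medskip
\textbf{Case 2.} The center is another point of $\{x_0=0\}$.

Set $x_1=1$, translate $y$ so that it vanishes at the center, and put $w=(a,c)=(v(x_0),v(y))$. The fundamental cycle of a Du Val singularity has coefficients at most $6$, so the maximal ideal has log canonical threshold at least $\frac16$. Hence $\min\{a,c\}\leq6\lambda$. This bound also holds at a smooth point. So we may assume that $a>c$ and $c\leq6\lambda$.

Up to a monomial, $f_w$ is a product of irreducible binomials in $y^i$ and $x_0^j$, with $i>j\geq1$. There are at most two of them, since $\deg_yf\leq5$. So Lemma~\ref{lem:tool} applies. By \eqref{eq:klt} for the weights $(2,1)$, some monomial of $f$ divides $y^5$, $x_0y^3$ or $x_0^2y$.

The first possibility gives $a\leq\lambda+\frac32c\leq10\lambda$. The second gives $a\leq2\lambda+c\leq8\lambda$. The third gives $c\leq2\lambda$. As $x_0^2\nmid f$, some monomial of $f$ divides $x_0y^5$, and then $a\leq2\lambda+3c\leq8\lambda$.
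\end{proof}

\subsection{Special equations}

\begin{lem}\label{lem:F}
Keep the notation in Setting~\ref{set:12}, and suppose that $f$ is special along $x_0$. After adding a suitable quadratic form in $x_1,x_2$ to $y$, every divisorial valuation $v$ on $F$ satisfies
\begin{equation}\label{eq:81}
8v(x_0)\leq154A_F(v)+81v(y).
\end{equation}
\end{lem}

\begin{proof}
Let $P\neq O$ be a point of $\{x_0=0\}$. Change $x_1,x_2$ linearly so that $x_1(P)=0$, set $x_2=1$, and translate $y$ so that $y(P)=0$. Then
\[f=x_0h(x_1)+x_0^2g_0(x_1,y)+x_0^3g_1(x_0,x_1,y).\]
Let $k\leq11$ and $e\leq5$ be the orders of vanishing of $h(x_1)$ and $g_0(0,y)$ at $0$. Call $P$ \emph{bad} if $k\geq3$ and $e\geq3$. We write $\lambda$ for the log discrepancy of $v$, and put
\[w=(a,b,c)=(v(x_0),v(x_1),v(y)).\]

\medskip
\textbf{Step 1.} We claim that $(F,\frac1{11}\operatorname{div}(x_0))$ is log canonical outside the bad points.

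If $k=0$, then $F$ is smooth at $P$ and $x_0$ is the square of a coordinate. Suppose that $k\geq1$. For the weights $(11k-e,11,1)$, the initial form of $f$ is $x_0x_1^k+x_0^2y^e$, up to nonzero coefficients. By semicontinuity of log canonical thresholds, we may replace $f$ by this binomial. Then Lemma~\ref{lem:tool} applies to every valuation and gives
\[a\leq2\lambda+(k-2)b-2c,\qquad 2b\leq2\lambda+(e-2)c.\]
If $k\leq2$ or $e\leq2$, these imply $a\leq11\lambda$, as claimed.

At $O$, choose coordinates so that $x_1^{11}$ occurs in $h$. For the weights $(11,1,2)$ on $(x_0,x_1,x_2)$, the initial form of $f|_{y=1}$ is $x_0x_1^{11}+x_0^2$. This is the case $(k,e)=(11,0)$ above.

\medskip
\textbf{Step 2.} We choose $y$.

The form $h$ has at most three roots of multiplicity at least $3$. Over each of them there is at most one bad point, since $\deg_yg_0=5$. A binary quadratic form can take prescribed values at three pairwise non-proportional vectors. So we may assume that $y$ vanishes at all bad points.

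By Step 1, \eqref{eq:81} holds unless the center of $v$ is a bad point $P$. From now on we assume that it is, and that $a>10c$, since otherwise \eqref{eq:81} is clear.

\medskip
\textbf{Step 3.} We claim that Lemma~\ref{lem:tool} applies to $v$.

Since $3a>2a+5c\geq w(f)$, no term of $x_0^3g_1$ occurs in $f_w$. If $x_0x_1^k$ occurs in $f_w$, then $f_w/x_0$ has degree at most $1$ in $x_0$, and its constant term is a monomial. So $f_w$ has multiplicity at most $1$ on the torus.

Otherwise $f_w=x_0^2(g_0)_w$ and $a+w(g_0)<11b$. As $w(g_0)\geq\min\{b,c\}$ and $a>10c$, this forces $b>c$. Up to a monomial, $(g_0)_w$ is then a product of irreducible binomials of degree at least $2$ in $y$. There are at most two of them, which proves the claim.

\medskip
\textbf{Step 4.} We prove \eqref{eq:81}.

The monomials $x_0x_1^k$ and $x_0^2y^5$ give
\begin{equation}\label{eq:ab}
a\leq2\lambda+(k-2)b-2c,\qquad b\leq\lambda+\tfrac32c.
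\end{equation}
If $k\leq10$, then $a\leq10\lambda+10c$. If $b\leq c$, then $a\leq2\lambda+7c$. Both bounds suffice, so assume that $k=11$ and $b>c$. By \eqref{eq:klt} for the weights $(10,3,2)$, the polynomial $g_0$ contains a monomial $x_1^iy^j$ with $3i+2j\leq9$.

If this monomial is $y^4$ or $x_1y^3$, its weight is at most $b+3c$. Then Lemma~\ref{lem:tool} gives $b\leq2\lambda+c$. Averaging with \eqref{eq:ab}, we get $b\leq\frac32\lambda+\frac54c$. Hence $8a\leq124\lambda+74c$.

Otherwise $i+j\leq3$, and the weight is at most $3b$. Then Lemma~\ref{lem:tool} gives $c\leq\lambda+\frac12b$, so $c\leq6\lambda$ by \eqref{eq:ab}. Using \eqref{eq:ab} once more,
\[8a\leq88\lambda+92c\leq154\lambda+81c.\qedhere\]
\end{proof}

\section{The Noether inequality for $4$-folds}\label{sec:4}

In this section we keep the notation in Setting~\ref{set}, with $n=4$ and $d=3$. Put $L=L_W$ and
\[\beta(\delta)=\frac{97\delta-162}{93}.\]
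Since $p_g(X)\leq\delta+3$, the bound $\Vol(X)\geq\beta(\delta)$ implies the inequality in Theorem~\ref{thm:4}.

\subsection{Reduction to scrolls}\

The first half of the following proof recovers a theorem of Hartshorne \cite{Har}.

\begin{lem}\label{lem:scroll}
Suppose that $\delta>4\gamma+5$. Then $\Sigma$ is birationally fibered over a curve, and $|H|$ maps a general fiber birationally onto a plane.
\end{lem}

\begin{proof}
Let $\Sigma'$ be a resolution of $\Sigma$, and let $R\in|H|$ be a general surface on $\Sigma'$. Contract $H$-trivial $(-1)$-curves on $R$ until none is left.

Suppose that $K_R+H$ is nef. If $(K_R\cdot H)\geq0$, then $\delta\leq2\gamma-2$. Otherwise $R$ is ruled, so $K_R^2\leq9$, and
\[0\leq(K_R+H)^2=K_R^2+4\gamma-4-\delta\leq4\gamma+5-\delta.\]
Both cases are excluded. So there is a $(K_R+H)$-negative extremal ray. As $\delta>4$, it makes $R$ a $\bP^1$-bundle whose fibers have $H$-degree $1$. Thus $q(R)=\gamma$, and $q(\Sigma')=\gamma$ by the Kawamata--Viehweg vanishing theorem.

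If $\gamma=0$, then $h^0(\Sigma',H)=\delta+3$. So $\Sigma$ maps birationally onto a $3$-fold of minimal degree $\delta\geq6$. This is a rational normal scroll by \cite{EH}, and we take its pencil of planes.

If $\gamma>0$, then the Albanese map of $\Sigma'$ sends $R$ onto a curve. Since $R$ is big and moves, the Albanese image of $\Sigma'$ is a curve too. Let $\Phi$ be a general fiber of the Stein factorization. Then $\Phi\cap R$ is irreducible by Bertini's theorem, so it is a fiber of the ruling. Hence $(H^2\cdot\Phi)=1$.
\end{proof}

\begin{setting}\label{set:scroll}
Suppose that $\delta>4\gamma+5$. After blowing up $W$, Lemma~\ref{lem:scroll} gives a fibration $\rho\colon W\to B$ onto a smooth curve. Let $F$ be a very general fiber and put $\kappa=2-2g(B)\leq2$.

Let $\EE$ be the image of $H^0(W,M)\otimes\OO_B\to\rho_*\OO_W(M)$. It is a globally generated bundle of rank $3$. It defines a morphism $\eta\colon W\to\bP(\EE)$ with $M=\eta^*\OO(1)$, whose general fibers are those of $\psi$. So $\deg\EE=\delta$. Put
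\[a=\mu_{\max}(\EE),\qquad\text{so that}\quad \tfrac13\delta\leq a\leq\delta.\]
Let $Y\in|M|$ be general, and let $\EE'$ be the quotient of $\EE$ by the corresponding nowhere vanishing section. By Lemma~\ref{lem:res}, $L|_Y-\frac12L_Y$ is pseudo-effective. In particular,
\begin{equation}\label{eq:Y}
\Vol(X)\geq(L^3\cdot Y)\geq\tfrac18\Vol(Y).
\end{equation}
\end{setting}

\subsection{Fibers of volume different from $1$}

\begin{prop}\label{prop:big}
Keep the notation in Setting~\ref{set:scroll}. If $\Vol(F)\neq1$, then $\Vol(X)\geq\beta(\delta)$.
\end{prop}

\begin{proof}
Put $T=Y\cap F$. Proposition~\ref{prop:gap}, applied to the net cut out by $|K_W|$, gives $\Vol(F)\geq\frac43$ and $\Vol(T)\geq5$. Since $M-aF$ is pseudo-effective, Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:first}
\Vol(X)\geq a(L^3\cdot F)\geq\frac43a\Big(\frac a{a+1}\Big)^3\geq\frac43(a-3).
\end{equation}

Next, $K_Y-2M|_Y$ is effective and $\mu_{\max}(\EE')\geq\frac12\delta$. So $K_Y-\delta T$ is pseudo-effective. By Lemma~\ref{lem:res}, $L|_T-\frac\delta{2(\delta+1)}L_T$ is pseudo-effective. A general fiber $C$ of $\eta|_T$ has $(L_T\cdot C)\geq2$, as in the proof of Proposition~\ref{prop:gap}. Therefore
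\[\xi:=(L\cdot M^2\cdot F)\geq1-\frac1\delta,\qquad\alpha:=(L^2\cdot M\cdot F)\geq\frac54\Big(1-\frac2\delta\Big).\]

The class $\eta_*(L\cdot(L-M))$ is an effective divisor class on $\bP(\EE)$, of degree $\alpha-\xi$ on the fibers. So its intersection with $\OO(1)^2$ is at least $(\alpha-\xi)(\delta-a)$. As $(L\cdot M^3)=\delta\xi$, we obtain
\begin{equation}\label{eq:second}
\Vol(X)\geq(L^2\cdot M^2)\geq a\xi+(\delta-a)\alpha\geq\delta-1+(\delta-a)\frac{\delta-6}{4\delta}.
\end{equation}

If $\Vol(X)<\beta(\delta)$, then \eqref{eq:first} gives $\delta-a>\frac{27\delta-210}{124}$. Since $\delta\geq6$, \eqref{eq:second} then gives
\[\Vol(X)\geq\delta-1+\frac{27\delta-372}{496}=\frac{523}{496}\delta-\frac74>\beta(\delta),\]
a contradiction.
\end{proof}

\subsection{Slopes of pluricanonical forms}\label{sec:slopes}\

In this subsection, $\rho\colon W\to B$ is any fibration of a smooth projective variety over a curve, with fibers of general type. Let $\overline F$ be the geometric generic fiber. Its ground field is isomorphic to $\bC$. Put $R_m=H^0(\overline F,mK_{\overline F})$.

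The Harder--Narasimhan filtration of $\rho_*\omega_{W/B}^{m}$ induces a filtration of $R_m$. For $0\neq s\in R_m$, let $\mu(s)$ be the minimal slope of the smallest step containing $s$. Then
\[\mu(ss')\geq\mu(s)+\mu(s'),\qquad\deg\rho_*\omega_{W/B}^{m}\geq\sum_i\mu(s_i)\]
for every basis $\{s_i\}$ of $R_m$. Put $\bar\mu(s)=\lim_j\mu(s^j)/j=\sup_j\mu(s^j)/j$.

For a divisorial valuation $v$ on $\overline F$, put
\[\hat v(s)=mA(v)+v(s).\]
This number is the same on every smooth model of $\overline F$ and on its canonical model.

\begin{lem}\label{lem:slope}
Let $\sigma\in R_\ell$ and $s\in R_m$ be nonzero, and let $0<\tau<m/\ell$ be rational. If $\hat v(s)\geq\tau\hat v(\sigma)$ for every $v$, then $\bar\mu(s)\geq\tau\mu(\sigma)$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the smallest step containing $\sigma$. After blowing up $W$, the image of $\rho^*\mathcal G\to\omega_{W/B}^\ell$ is a line bundle $\OO_W(N)$, and $\ell K_{W/B}\sim N+D$ with $D\geq0$ of simple normal crossing support. Put
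\[m'=m-\tau\ell>0,\qquad\Delta=\min\Big\{\frac\tau{m'}D,\ D_{\red}\Big\},\qquad D'=\tau D-m'\Delta\geq0,\]
where the minimum is taken coefficientwise.

For a rational number $t<\mu(\sigma)$ and a fiber $F$, the divisor $N-tF$ is semiample, being the pullback of an ample divisor on $\bP(\mathcal G)$. Take a general effective $N'\sim_\bQ\frac\tau{m'}(N-tF)$. Then $(W,\Delta+N')$ is log canonical and
\[m'(K_{W/B}+\Delta+N')\sim_\bQ mK_{W/B}-D'-\tau tF.\]
By Theorem~\ref{thm:wp}, for sufficiently divisible $j$ the subsheaf
\[\rho_*\OO_W(jmK_{W/B}-jD')\subset\rho_*\omega_{W/B}^{jm}\]
has $\mu_{\min}\geq j\tau t$.

Let $v$ be the order of vanishing along a component of $D|_{\overline F}$. The hypothesis gives $v(s)\geq\tau v(\sigma)-m'\geq\tau v(D)-m'$. Hence $\operatorname{div}(s)\geq D'|_{\overline F}$, and $s^j$ lies in the geometric generic fiber of the above subsheaf. So $\mu(s^j)\geq j\tau t$. Now let $t\to\mu(\sigma)$.
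\end{proof}

\subsection{Fibers of volume $1$}

\begin{prop}\label{prop:one}
Keep the notation in Setting~\ref{set:scroll}. If $V=3$ and $\Vol(F)=1$, then $\Vol(X)\geq\beta(\delta)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:chj}(2), the canonical model of $\overline F$ is a hypersurface $z^2=f$ of degree $12$. The linear forms in $x_0,x_1,x_2$ make up the geometric generic fiber of $\EE$. On a general fiber of $\psi$, the divisor $Z$ restricts to the divisor of $dy/z$. Since $V=3$, this curve has genus $2$ and $dy/z$ has a double zero. So $\deg_yf=5$, and we are in Setting~\ref{set:12}.

Let $x_0$ be a nonzero linear form in the maximal destabilizing subbundle $\EE_1\subset\EE$, and let $x_2$ be the linear form defining $Y$. The global sections of $\EE$ are Zariski dense in its geometric generic fiber, so $x_2$ is general. By Lemma~\ref{lem:T}, $T=\{x_2=0\}$ is the canonical model of the geometric generic fiber of $Y\to B$. We write $\mu_W$ and $\mu_Y$ for the functions of \S\ref{sec:slopes} attached to $W\to B$ and $Y\to B$.

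\medskip
\textbf{Step 1.} We claim that, for every choice of the generator $y$,
\begin{align}
\Vol(X)&\geq\delta-\kappa+\tfrac12\bar\mu_W(y),\label{eq:vW}\\
\Vol(X)&\geq\delta-\tfrac12\kappa+\tfrac12\bar\mu_Y(y).\label{eq:vY}
\end{align}

Since $\EE\otimes\omega_B^{-1}\subset\rho_*\omega_{W/B}$, there is a basis $u_0,u_1,u_2$ of the linear forms with $\sum\mu_W(u_i)\geq\delta+3\kappa$. The monomials $u^\alpha y^jz^\epsilon$ of degree $m$, with $\epsilon\leq1$, form a basis of $R_m$. Asymptotically there are $\frac16m^3$ of them, each $\alpha_i$ has average $\frac14m$, and $j$ has average $\frac18m$. Riemann--Roch on $B$ gives
\[h^0(W,mK_W)\geq\frac{m^4}6\Big(\frac{\delta+3\kappa}4+\frac{\bar\mu_W(y)}8-\kappa\Big)+o(m^4).\]
This is \eqref{eq:vW}.

On $Y$, adjunction gives an inclusion
\begin{equation}\label{eq:sym}
\operatorname{Sym}^2\EE'\otimes\omega_B^{-1}\subset\rho_*\omega_{Y/B},
\end{equation}
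whose geometric generic fiber is the space of quadratic forms on $T$. Choose a basis $u_0,u_1$ adapted to the Harder--Narasimhan filtration of $\EE'$, with slopes $e_0,e_1$. Then $e_0+e_1=\delta$ and $\mu_Y(u_iu_j)\geq e_i+e_j+\kappa$. The monomials $u^\alpha y^jz^\epsilon$ of degree $2m$ form a basis of $H^0(T,mK_T)$. Asymptotically there are $2m^2$ of them, each $\alpha_i$ has average $\frac23m$, and $j$ has average $\frac13m$. Hence
\[\Vol(Y)\geq12\Big(\frac23(\delta+\kappa)+\frac13\bar\mu_Y(y)-\kappa\Big).\]
Together with \eqref{eq:Y}, this is \eqref{eq:vY}.

\medskip
\textbf{Step 2.} Put $a'=\min\{a,\delta-a\}$. We claim that $\mu_{\min}(\EE')\geq a'$ and
\begin{equation}\label{eq:I}
\Vol(X)\geq\delta+\frac{a'-2}3.
\end{equation}

If $\EE_1$ has rank at least $2$, then it generates $\EE'$ generically, so $\mu_{\min}(\EE')\geq a$. If $\EE_1$ has rank $1$, then a general section of $\EE$ vanishes nowhere in $\EE/\EE_1$. So $\EE'$ is an extension of line bundles of degrees $a$ and $\delta-a$. This proves the first assertion.

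By \eqref{eq:sym}, a general linear form $x_1$ has $\mu_Y(x_1^2)\geq2a'+\kappa$. By Lemma~\ref{lem:T}(1), every valuation on $T$ satisfies $\hat v(x_1^2)\leq3A_T(v)\leq3\hat v(y)$. Lemma~\ref{lem:slope} gives $\bar\mu_Y(y)\geq\frac13(2a'+\kappa)$. Now \eqref{eq:I} follows from \eqref{eq:vY} and $\kappa\leq2$.

If $a\leq\frac12\delta$, then $a'\geq\frac13\delta$, and \eqref{eq:I} gives $\Vol(X)\geq\frac{10}9\delta-\frac23>\beta(\delta)$. So we may assume that $a>\frac12\delta$, that is, $a'=\delta-a<a$.

\medskip
\textbf{Step 3.} Suppose that $f$ is not special along $x_0$.

By \eqref{eq:sym} and Step 2, $\mu_Y(x_0x_1)\geq a+a'+\kappa=\delta+\kappa$. By Lemma~\ref{lem:T}(2), $\hat v(x_0x_1)\leq11A_T(v)\leq11\hat v(y)$. Hence $\bar\mu_Y(y)\geq\frac1{11}(\delta+\kappa)$ by Lemma~\ref{lem:slope}. Then \eqref{eq:vY} gives
\[\Vol(X)\geq\frac{23}{22}\delta-\frac{10}{11}>\beta(\delta).\]

\medskip
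\textbf{Step 4.} Suppose that $f$ is special along $x_0$.

Choose $y$ as in Lemma~\ref{lem:F}. On $\overline F$ we have $x_0\in R_1$ and $y\in R_2$, so \eqref{eq:81} says precisely that $\hat v(y)\geq\frac8{81}\hat v(x_0)$. As $\mu_W(x_0)\geq a+\kappa$, Lemma~\ref{lem:slope} and \eqref{eq:vW} give
\begin{equation}\label{eq:II}
\Vol(X)\geq\delta+\frac{4a-77\kappa}{81}\geq\delta+\frac{4a-154}{81}.
\end{equation}
Add $12$ times \eqref{eq:I} to $81$ times \eqref{eq:II}. The terms in $a$ cancel, and we get $93\Vol(X)\geq97\delta-162$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples are double covers of bundles of weighted projective spaces over $\bP^1$. For $n=3$, this is the description of Kobayashi's $3$-folds given by Coughlan and Pignatelli \cite{CP}. For $g=2$, the fibers in Example~\ref{ex:n} are hypersurfaces of the kind used in \cite{CJL,CEW}.

Fix integers $n\geq3$, $N\geq2$, $w_0,\dots,w_{n-2}>2$ and $t>2N$, and put $p=\sum w_i$. Let $\bP\to\bP^1$ be the toric $\bP(1^{n-1},N)$-bundle whose fiber coordinates have classes
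\[x_i\colon H-w_iF,\qquad y\colon NH-tF,\]
where $F$ is a fiber. Then $H-2F$ is ample, and
\[K_\bP=-(n-1+N)H+(p+t-2)F,\quad (H^{n-1}\cdot F)=\frac1N,\quad H^n=\frac1N\Big(p+\frac tN\Big).\]

Let $X\to\bP$ be the double cover $z^2=f$, where $f$ is a general section of $2(n+N)H-2(p+t)F$. The coefficient in $f$ of a monomial $x^\alpha y^j$ of degree $2(n+N)$ is a form on $\bP^1$ of degree
\begin{equation}\label{eq:deg}
\sum w_i\alpha_i+tj-2(p+t).
\end{equation}
The divisor $K_X$ is the pullback of $H-2F$, and
\[H^0(X,K_X)=\bigoplus_i H^0(\bP^1,\OO(w_i-2))\,x_i.\]
So, if $X$ has canonical singularities, then
\begin{equation}\label{eq:inv}
d(X)=n-1,\qquad p_g(X)=p-n+1,\qquad\Vol(X)=\frac2N\Big(p+\frac tN-2n\Big).
\end{equation}
Let $\Gamma\subset \bP$ be the curve $x_0=\dots=x_{n-2}=0$. Away from $\Gamma$, the variety $\bP$ is smooth and $X$ is Gorenstein. Near $\Gamma$ we use the $\mu_N$-cover $\{y=1\}$, which is \'etale in codimension one.

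\begin{exmp}\label{ex:n}
Let $g\geq2$, and suppose that $2n=(2g-1)N+e$ with $N\geq2$ and $e\in\{0,1,2\}$. For an integer $r\geq2$, take
\[w_i=(2g-1)r,\qquad t=((2g-1)N-2)r.\]
Then \eqref{eq:deg} equals $2r(2g+1-j)$. So $f$ has degree $2g+1$ in $y$, and its leading coefficient is a general form of degree $e$ in the $x_i$ with constant coefficients. In particular, the general fiber of the canonical map has genus $g$.

The linear system of $f$ is free away from $\Gamma$, so $X$ is smooth there. In the chart $y=1$, the blow-up of $\Gamma$ is a log resolution of $\{f=0\}$. Hence every valuation $v$ on $X$ centered over $\Gamma$ satisfies
\[A_X(v)\geq\Big(n-1-\frac e2\Big)\min_iv(x_i).\]
If $v$ is the order of vanishing along a prime divisor, then $v(x_i)\geq\frac1N$, because $x_i^N/y$ is a local function on $X$ vanishing at the center. Thus
\[A_X(v)\geq\frac{(2g-1)N-2}{2N}\geq1,\]
and $X$ has canonical singularities.

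If $e=0$, then $\frac2N=\frac{2g-1}n$ and $\frac tN=\frac pn$. So \eqref{eq:inv} gives
\begin{equation}\label{eq:sharp}
\Vol(X)=\frac{2g-1}{n^2}\big((n+1)p_g(X)-n^2-1\big).
\end{equation}
For arbitrary $n\geq3$, take $g=2$ and $N=\lfloor\frac{2n}3\rfloor$. Then $\frac2N\leq\frac3{n-1}$ and $\frac tN<\frac p{n-1}$, so
\begin{equation}\label{eq:upper}
\Vol(X)<\frac{3n}{(n-1)^2}\big(p_g(X)+n-1\big).
\end{equation}
\end{exmp}

\begin{exmp}\label{ex:4}
Let $n=4$ and $N=2$. For an integer $r\geq3$, take
\[(w_0,w_1,w_2)=(81r,11r,r),\qquad t=8r.\]
By \eqref{eq:deg}, the monomials
\[x_0^2y^5,\qquad x_0^2x_1^3x_2^7,\qquad x_0x_1^{11}\]
occur in $f$ with constant coefficients, and $x_0^{12}$ occurs with a coefficient of positive degree.

On each chart, the base ideal of the linear system of $f$ contains these four monomials. As $f$ is general, $X$ is klt wherever they generate an ideal of log canonical threshold greater than $\frac12$. By Howald's theorem \cite{How}, this means that $(2,2,2)$ is an interior point of the Newton polyhedron. We check the four charts.
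\begin{itemize}
\item For $x_0=1$, the ideal is trivial.
\item For $x_1=1$, it contains $x_0$.
\item For $x_2=1$, with coordinates $(x_0,x_1,y)$, the polyhedron contains
\[\tfrac38(2,0,5)+\tfrac58(2,3,0)=\big(2,\tfrac{15}8,\tfrac{15}8\big).\]
Moving this point slightly towards $(1,11,0)$ makes all its coordinates smaller than $2$.
\item For $y=1$, the ideal contains $(x_0^2,x_0x_1^{11})$, whose threshold is $\frac6{11}$.
\end{itemize}
So $X$ is klt, and it is canonical away from $\Gamma$, where it is Gorenstein.

The ideal $(x_0^2,x_0x_1^{11})$ does not involve $x_2$. Hence, for $D=\{x_2=0\}$, the pair $(X,D)$ is plt near $\Gamma$. Since $K_X+D$ is Cartier, $X$ is canonical there too. By \eqref{eq:inv},
\[p_g(X)=93r-3,\qquad\Vol(X)=97r-8.\]
\end{exmp}

\section{Proofs of Theorem~\ref{thm:n}, Theorem~\ref{thm:g} and Theorem~\ref{thm:4}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
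Apply Theorem~\ref{thm:general} with $k=1$. We have $V\geq2g-1$, $\gamma\geq0$ and $\delta\geq p_g(X)-n+1$. So
\[\Vol(X)\geq\frac{2g-1}{n^2}\big((n+1)(p_g(X)-n+1)-2\big),\]
which is the stated inequality. If $2g-1$ divides $n$, then resolutions of the varieties in Example~\ref{ex:n} with $e=0$ attain equality, by \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
If $d(X)=n$, then $p_g(X)\geq n+1$, and \eqref{eq:kob} is at least as strong as the stated inequality. If $d(X)=n-1$, apply Theorem~\ref{thm:g} and note that $g\geq2$. The case $g=2$ of that theorem gives optimality when $3$ divides $n$. The upper bound for $s_n$ follows from \eqref{eq:upper} by letting $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
If $d(X)=4$, then $p_g(X)\geq5$, and the inequality follows from \eqref{eq:kob}. Suppose that $d(X)=3$. Theorem~\ref{thm:general} gives
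\begin{equation}\label{eq:gen4}
\Vol(X)\geq\frac V{16}(5\delta+2\gamma-2),
\end{equation}
where $V\geq3$ is an integer. The right-hand side is at least $\beta(\delta)$ if $V\geq4$ or $\delta\leq12$. So assume that $V=3$ and $\delta\geq13$.

Suppose that $\delta\leq4\gamma+5$. Then $\gamma\geq2$, and \eqref{eq:gen4} gives $\Vol(X)\geq\frac{15}{16}\delta$. Riemann--Roch and Clifford's theorem on a curve section of $\Sigma$ give
\[p_g(X)\leq2+\max\Big\{\delta+1-\gamma,\ \frac\delta2+1\Big\}\leq\frac{3\delta+17}4.\]
Hence $\frac{97}{93}p_g(X)-\frac{151}{31}<\frac{97}{124}\delta<\Vol(X)$.

If $\delta>4\gamma+5$, then $\Vol(X)\geq\beta(\delta)$ by Propositions~\ref{prop:big} and~\ref{prop:one}. This proves the inequality. Resolutions of the varieties in Example~\ref{ex:4} attain equality.
\end{proof}

The first case left open is $n=5$.

\begin{question}
What is $s_n$ when $n\geq5$ is not divisible by $3$?
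\end{question}

\end{document}
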